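# Hall–Higman methods for countably categorical Lie algebras: a Wilson–Apps structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson and Apps proved that a characteristically simple $\omega$-categorical group is a $p$-group or a Boolean power of a finite simple group. We prove the corresponding theorem for Lie algebras over $\mathbb F_p$, $p\ge5$: every $\omega$-categorical Lie algebra is built from finitely many Engel algebras and Boolean powers of finite simple Lie algebras. The Wilson conjecture for Lie algebras is therefore the only obstruction to describing all the building blocks. The proof goes through an analogue of the Hall–Higman length bound, valid in every locally finite variety of such algebras. It also shows that a simple Lie algebra over $\mathbb F_p$ whose adjoint maps are algebraic of bounded degree is finite.

## 1. Introduction

A countable structure is *$\omega$-categorical* if its automorphism group has finitely many orbits on $n$-tuples for every $n$. Finite structures are allowed. A Lie algebra is *Engel* if it satisfies an identity $(\operatorname{ad}x)^n=0$. It is *characteristically simple* if it is nonzero and has no proper nonzero ideal invariant under all automorphisms. Simple algebras are nonabelian by convention.

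### 1.1. Origin of the problem

The theory of $\omega$-categorical groups rests on the following result.

**Fact 1.1** (Wilson [16], Apps [1]). *A characteristically simple $\omega$-categorical group is a $p$-group or a Boolean power of a finite simple group.*

Wilson's conjecture asserts that $\omega$-categorical $p$-groups are nilpotent. Fact 1.1 explains its importance: it concerns the only unknown building blocks. Motivated by Cherlin's theorem on nilrings [5], d'Elbée [6] studies the following analogue.

**Conjecture** (WCLA). *Every $\omega$-categorical Engel Lie algebra over $\mathbb F_p$ is nilpotent.*

D'Elbée and Traustason [7] proved it for $n$-Engel algebras with $n\le p$. These works concern Engel algebras. To our knowledge there has been no Lie counterpart of Fact 1.1, and hence no description of general $\omega$-categorical Lie algebras, even assuming the WCLA.

### 1.2. Results

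Write $C_c(Y,S)$ for the Lie algebra of locally constant, compactly supported functions from $Y$ to $S$. We call it a *Boolean power* of $S$.

**Theorem A.** *Let $p\ge5$ and let $L$ be an $\omega$-categorical Lie algebra over $\mathbb F_p$.*

1. *If $L$ is characteristically simple, then $L$ is Engel, or $L\cong C_c(Y,S)$. Here $S$ is a finite simple Lie algebra, and $Y$ is a finite set, the Cantor set, or the Cantor set minus a point.*
2. *There is a finite series $L=L_0\trianglerighteq L_1\trianglerighteq\dots\trianglerighteq L_s=0$ of $\operatorname{Aut}(L)$-invariant subalgebras whose factors are as in (1).*
3. *There are $\operatorname{Aut}(L)$-invariant ideals $0=N_0\le\dots\le N_r$ with Engel factors such that $L/N_r$ embeds in a Cartesian power of a finite Lie algebra.*

Under the WCLA, the Engel factors in (2) are abelian, and (3) says that $L$ is solvable-by-(residually finite). By [7], both conclusions hold unconditionally if $T^{p+1}$ divides the minimal polynomial of no $\operatorname{ad}x$.

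Behind Theorem A is a purely algebraic result. It plays the role that the theorems of Jones [13] and Hall–Higman [11] play for groups.

**Theorem B.** *Let $p\ge5$ and let $\mathcal V$ be a locally finite variety of Lie algebras over $\mathbb F_p$. There are $d,\ell\in\mathbb N$ such that:*

1. *every simple algebra in $\mathcal V$ has dimension at most $d$;*
2. *every algebra in $\mathcal V$ has a series of ideals of length at most $\ell$, each factor of which is Engel or satisfies all multilinear identities of $\mathfrak{gl}_d(\mathbb F_p)$.*

**Corollary C.** *Let $p\ge5$ and $n\in\mathbb N$. There are only finitely many simple Lie algebras over $\mathbb F_p$ in which every $\operatorname{ad}x$ is algebraic of degree at most $n$, and they are all finite. In particular, a simple $\omega$-categorical Lie algebra over $\mathbb F_p$ is finite.*

### 1.3. Method and earlier work

The group-theoretic proof does not transfer directly. A minimal ideal can have the form $S\otimes\mathbb F_p[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$, with the rest of the algebra acting on the second factor by derivations. There are also no inner automorphisms with which to move elements into general position.

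We show instead that a long finite Lie algebra has a large subalgebra on three generators (Theorem 3.1). The subalgebra is enlarged one layer at a time, and the new generators are absorbed at each step.

This strategy comes from finite group theory. The absorption is a version of Gaschütz's lifting argument [10], and detecting length on few generators is in the spirit of Carter–Fischer–Hawkes [4] and Flavell [9]. Towers [15] studied solvable Lie algebras that are minimal for their nilpotent length. The closest precedents for Corollary C are Zelmanov's work on algebraic adjoint representations in characteristic $0$ [17], and the work of Bahturin and Strade [2] on locally finite-dimensional simple algebras over algebraically closed fields of characteristic $p>7$.

### 1.4. Scope

We do not prove the WCLA. The hypothesis $p\ge5$ enters only in Lemma 4.1, through the classification of simple modular Lie algebras. For $p=2,3$, Theorems A and B hold whenever the finite simple sections have bounded dimension, for instance in the locally solvable case.

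## 2. Preliminaries

Let $k$ be a finite field of characteristic $p$. The letter $F$ always denotes a finite-dimensional Lie algebra, and $V$ a finite-dimensional $F$-module, with $F$ acting on the left. General references are to [12].

### 2.1. Fitting components

For $x\in F$ write $V=V_0(x)\oplus V_1(x)$, where $x$ is nilpotent on $V_0(x)$ and invertible on $V_1(x)$. The semisimple part $x_s$ of $x$ on $V$ equals $x^{p^m}$ for all sufficiently divisible $m$, and $V_0(x)=\ker x_s$.

For $M\le F$, let $V_0(M)$ be the largest $M$-submodule on which $M$ acts nilpotently. It is an $F$-submodule if $M$ is an ideal. We say that $x$ *moves* $v$ if $v\notin V_0(x)$, and that $M$ *moves* $v$ if $v\notin V_0(M)$. For ideals $K,M$, put $[K,{}_\infty M]=\bigcap_n[K,M,\dots,M]$, with $n$ copies of $M$.

We use the following standard facts.

**(F1)** $F_0(x)$ is a subalgebra. It commutes with $x_s$, so it preserves $V_0(x)$ and $V_1(x)$. The subalgebra $J(x)$ generated by $F_1(x)$ is an ideal, and it lies in every ideal containing $x$.

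**(F2)** Let $G$ be minimal among the subalgebras that map onto a given algebra $\bar G$ under some homomorphism. Then $G$ is generated by any lifts in $G$ of generators of $\bar G$. If the image of $x\in G$ is ad-nilpotent on $\bar G$, then $x$ is ad-nilpotent on $G$, because $G_0(x)$ maps onto $\bar G$. In particular the kernel of $G\to\bar G$ is nilpotent.

**(F3)** Suppose $V$ is faithful and irreducible. By Engel's theorem, every nonzero ideal contains an element that is not nilpotent on $V$. By Schur's lemma, an ad-nilpotent element is nilpotent or invertible on $V$.

**(F4)** If $H$ is nilpotent, then $V/V_0(H)$ has no trivial $H$-composition factor.

### 2.2. Nonabelian chief factors

**Fact 2.1** (Block [3]). *A nonabelian chief factor $I$ of $F$ is isomorphic as a Lie ring to $S\otimes O_m$, where $S$ is simple and $O_m=\mathbb F_p[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$.*

Let $C_S$ be the centroid of $S$, a finite field. The centroid of $I$ is then the local ring $C=C_S\otimes O_m$. Write $\mathfrak m$ for its maximal ideal. Then $I$ is a free $C$-module of rank $\dim_{C_S}S$, and $I/\mathfrak mI=S$.

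The algebra $F$ acts on $C$ by the derivations $c\mapsto[\operatorname{ad}f,c]$. These kill $C_S$, and inner derivations of $I$ act trivially. The ring $C$ has no proper nonzero $F$-invariant ideal $\mathfrak a$, since $\mathfrak aI$ would be a proper nonzero $F$-submodule of $I$.

### 2.3. Three operators

Fix $d\ge1$. Put $\gamma F=[F,{}_\infty F]$. If $F$ acts nilpotently on a module, then $\gamma F$ kills that module. For locally finite $L$, let $\gamma L$ be the union of the $\gamma F$ over finite $F\le L$.

Let $\sigma L$ be the span of the values in $L$ of the multilinear identities of $\mathfrak{gl}_d(\mathbb F_p)$. It vanishes on every subalgebra of $\mathfrak{gl}_r(C)$ with $r\le d$ and $C$ commutative. Finally, put
$$\delta=\gamma\sigma\gamma .$$

These operators are monotone. They commute with surjections, directed unions and finite extensions of scalars. They send ideals of $L$ to ideals of $L$.

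## 3. Long algebras have large three-generated subalgebras

Call $F$ *$d$-bounded* if its simple sections have $k$-dimension at most $d$. In this section all algebras are $d$-bounded and $|k|>(p+1)d$. The prime $p$ is arbitrary.

A *$j$-witness* for $v\in V$ is a pair $(G,w)$ such that:

- $G\le F$ is generated by three elements and $\dim G>j$;
- $w\in G$ is ad-nilpotent on $G$ and moves $v$.

**Theorem 3.1.** *If $\delta^jF$ moves $v$, then $v$ has a $j$-witness.*

A witness for the image of $v$ under a module homomorphism is a witness for $v$. By (F2), a witness in the image of $F$ in $\mathfrak{gl}(V)$ lifts to $F$. We use both reductions freely.

### 3.1. Absorbing generators

**Lemma 3.2.** *Let $G=\langle g_1,g_2,g_3\rangle\le F$, and let $w\in G$ be ad-nilpotent on $G$. Let $P$ be a nilpotent ideal of $F$, and let $x,y\in P_1(w)$. Then $\langle G,x,y\rangle$ is generated by three elements.*

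*Proof.* We may assume that $F=\langle G,x,y\rangle$ and that $P$ is the ideal generated by $x,y$. Since $P$ is nilpotent, no proper subalgebra supplements $[P,P]$. So we may also assume that $P$ is abelian.

Let $A\subseteq\operatorname{End}(P)$ be the unital associative algebra generated by $G$. Then $P=Ax+Ay$. Since $G$ preserves $P_1(w)$, we have $P=P_1(w)$, and $w$ is a unit of $A$.

Write $w=W(g_1,g_2,g_3)$ for a Lie polynomial $W$. There are $a_1,a_2,a_3\in A$ such that
$$W(g_1+u_1,\,g_2+u_2,\,g_3+u_3)=w+\sum_i a_iu_i\qquad(u_i\in P).$$
Applying the automorphisms $1-\operatorname{ad}z$, for $z\in P$, shows that $\sum a_ig_i=w$ in $A$.

Hence the row $(a_1,a_2,a_3)$ defines a surjection of right modules $A^3\to A$. By Krull–Schmidt its kernel is isomorphic to $A^2$. So there is $B\in GL_3(A)$ with $(a_1,a_2,a_3)B=(1,0,0)$.

Put $(u_1,u_2,u_3)^T=B(0,x,y)^T$. Then $\sum a_iu_i=0$, so the subalgebra generated by the $g_i+u_i$ contains $w$. It therefore contains the Fitting components $g_i$ and $u_i$ of its generators with respect to $w$. As $B$ is invertible, it contains $x$ and $y$. ∎

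### 3.2. The nilpotent step

**Lemma 3.3.** *Assume Theorem 3.1 for $j$, and put $M=\delta^jF$. Let $H$ be a nilpotent ideal of $F$ such that $H'=[H,{}_\infty M]$ moves $v$. Then $v$ has a $(j+1)$-witness.*

*Proof.* Replace $V$ successively by $V/V_0(H')$, by the submodule generated by $v$, and by an irreducible quotient. Then $v\neq0$, and $H'$ acts nontrivially by (F4). Passing to the image of $F$, we may assume that $V$ is faithful and irreducible and that $H'\ne0$.

Choose a nonzero ideal $K\subseteq H'$ minimal subject to $K=[K,M]$. Then $K\subseteq\gamma M$, and $M$ acts nilpotently on every ideal of $F$ properly contained in $K$.

Put $A=K$ if $K$ is abelian, and $A=[K,K]$ otherwise. In the second case $A\neq K$, so $\gamma M$ centralizes $A$. In both cases $A$ is a nonzero abelian ideal. Its elements that are nilpotent on $V$ form a subspace, which is proper by (F3). Let $\lambda\ne0$ be a linear form on $A$ vanishing on that subspace. By (F3), $a\in A$ is invertible on $V$ whenever $\lambda(a)\ne0$.

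Define $\mu\in K^*$ as follows. If $K$ is abelian, let $\mu=\lambda$. Otherwise let $\mu=\lambda([\,\cdot\,,z])$, where $z\in K$ is chosen so that $\mu\ne0$.

Since $K=[K,M]$, the module $K^*$ has no nonzero $M$-fixed vector, so $M$ moves $\mu$. Let $(G,w)$ be a $j$-witness for $\mu$. As $(K^*)_0(w)$ is the annihilator of $K_1(w)$, there is $u\in K_1(w)$ with $\mu(u)\ne0$.

We claim that there are $x,y\in K_1(w)$ such that $\langle x,y\rangle$ contains an element $w'$ invertible on $V$. If $K$ is abelian, take $x=y=w'=u$. Otherwise write $z=z_0+z_1$ with $z_i\in K_i(w)$. One of $[u,z_0]$ and $[u,z_1]$ lies outside $\ker\lambda$. In the first case take $x=y=w'=[u,z_0]$, which lies in $K_1(w)$. In the second take $x=u$, $y=z_1$ and $w'=[x,y]$.

By Lemma 3.2, $G'=\langle G,x,y\rangle$ is generated by three elements. It is strictly larger than $G$, because $G\subseteq F_0(w)$. The element $w'$ lies in the nilpotent ideal $K$, so it is ad-nilpotent. Thus $(G',w')$ is a $(j+1)$-witness. ∎

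### 3.3. General position

The next lemma replaces the conjugation arguments available for groups.

**Lemma 3.4.** *Let $K\le\mathfrak{gl}(V)$ be perfect, with a nilpotent ideal $R$ such that $S=K/R$ is simple. Suppose $Kv\ne0$. Then there is $h\in K$ such that $S_0(h)$ is nilpotent and every $h'\in K_0(h)\cap(h+R)$ moves $v$.*

*Proof.* Consider the lowest coefficient of the characteristic polynomial of $\operatorname{ad}a$, for $a\in S$, that is a nonzero polynomial in $a$. Call it $c(a)$. Its degree is at most $d<|k|$. Call $a$, and any lift of $a$ to $K$, *regular* if $c(a)\ne0$. Regular elements exist, and $S_0(a)$ is nilpotent when $a$ is regular.

Let $\hat K$ and $\hat R$ be the restricted subalgebras of $\mathfrak{gl}(V)$ generated by $K$ and $R$. Let $T$ be the set of semisimple elements of $\hat R$. Since $\hat R$ acts nilpotently on $K$, the set $T$ centralizes $\hat K$.

Let $W$ be the submodule generated by $v$ over the commutative unital algebra generated by $T$. Define the restricted subalgebra
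$$U=\{g\in\hat K: gW\subseteq W\}.$$
A cyclic module over a commutative ring has a commutative endomorphism ring. So if $K\subseteq U$, the perfect algebra $K$ would kill $W$. Hence $K\not\subseteq U$.

It suffices to find a regular $h$ with $h_s\notin U$. Indeed, let $h'\in K_0(h)\cap(h+R)$. Then $h'_s$ commutes with $h_s$, and $h'_s-h_s\in\hat R$ by Jacobson's formula. So $h'_s-h_s\in T$. If $h'_sv=0$, then $h'_sW=0$, which gives $h_s\in U$.

Suppose then that $h_s\in U$ for every regular $h$, and fix one such $h$. Put $R^0=K$, $R^1=R$ and $R^{i+1}=[R^i,R]$ for $i\ge1$. Let $Z_i$ be the kernel of the action of $\hat K$ on $K/R^{i+1}$. We claim that
$$(R^i)_1(h)\subseteq U+Z_i\qquad(i\ge0).\tag{$*$}$$

*The case $i=0$.* Choose $r$ with $d\le p^r<pd$. For every regular $a\in S$, the image $\bar U$ of $U$ in $\mathfrak{gl}(S)$ contains $(\operatorname{ad}a)^{p^r}=((\operatorname{ad}a)_s)^{p^r}$. So the polynomial map
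$$a\longmapsto c(a)(\operatorname{ad}a)^{p^r}\bmod\bar U$$
vanishes on $S$. Its degree is less than $|k|$, so it vanishes formally, and so does $(\operatorname{ad}a)^{p^r}\bmod\bar U$. Differentiating gives $\operatorname{ad}\big((\operatorname{ad}a)^{p^r-1}x\big)\in\bar U$ for all $a,x\in S$. Taking $a$ to be the image of $h$ proves $(*)$.

*The case $i\ge1$.* For $x\in R^i$ the element $h+x$ is regular. Choose $m\geq 1$ with $h^{p^m}=h_s$ and $(h+x)^{p^m}=(h+x)_s$. On $K/R^{i+1}$, any product of the operators $\operatorname{ad}h$ and $\operatorname{ad}x$ involving $\operatorname{ad}x$ twice is zero. Therefore
$$(h+x)_s-h_s\equiv(\operatorname{ad}h)^{p^m-1}x\pmod{Z_i}.$$
The left side lies in $U$. One $m$ works for all $x$, and $\operatorname{ad}h$ is invertible on $(R^i)_1(h)$. This proves $(*)$.

Let $\pi$ be the projection of $\hat K$ onto $\hat K_1(h)$. It is a polynomial in $\operatorname{ad}h_s$, so it preserves $U$. It is also a polynomial in $\operatorname{ad}h$ without constant term, so it maps $Z_i$ into $R^{i+1}$. Applying $\pi$ to $(*)$ gives
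$$(R^i)_1(h)\subseteq U+(R^{i+1})_1(h).$$
Hence $K_1(h)\subseteq U$, and so $J(h)\subseteq U$.

Finally, $K/J(h)$ is a quotient of the solvable algebra $K_0(h)$, and $K$ is perfect. Thus $K=J(h)\subseteq U$, a contradiction. ∎

### 3.4. Proof of Theorem 3.1

We argue by induction on $j$. Put $M=\delta^jF$. For $j=0$ it suffices to find an element $w$ moving $v$, since $(kw,w)$ is then a witness.

We may assume that $v$ generates $V$, that $M$ moves the image of $v$ in no proper quotient of $V$, and that $V$ is faithful. Let $V'$ be a minimal submodule. Then $M$ acts nilpotently on $V/V'$ and nontrivially on $V'$. Bars denote images in $\mathfrak{gl}(V')$.

Call $a\in M$ *good* if $\bar a$ is ad-nilpotent on $\bar F$ but not nilpotent on $V'$. By (F3), a good element satisfies $V_1(a)=V'$.

**Claim.** *If there is a good element, then some good element moves $v$.*

*Proof of the Claim.* Let $a$ be good, with $v\in V_0(a)$. Every element of $F_1(a)$ kills both $V'$ and $V/V'$.

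Suppose that $F_1(a)v=0$. Then the ideal $J(a)$ kills $v$, hence all of $V$, and so $F=F_0(a)$. This makes $V_0(a)$ a proper submodule containing $v$, which is impossible.

So there is $\varphi\in F_1(a)$ with $0\ne\varphi v\in V'$. We have $\varphi^2=\varphi a\varphi=0$. The element
$$a'=a+[\varphi,a]=(1+\varphi)a(1-\varphi)$$
is good. It moves $v$, because $(1-\varphi)v\notin V_0(a)$. ∎

Suppose a good element $a$ moves $v$. If $j=0$ we are done. Otherwise note that $F_0(a)$ maps onto $\bar F$. The projection $V\to V'$ along $V_0(a)$ is an $F_0(a)$-homomorphism sending $v$ to some $v'\ne0$, and $\bar M$ moves $v'$. So we may replace $(F,V,v)$ by $(\bar F,V',v')$. We can therefore assume one of the following:

- **(I)** $j\ge1$ and $V=V'$;
- **(II)** there is no good element.

*Choice of a chief factor.* If $j=0$, let $\bar K$ be a minimal ideal of $\bar F$, and put $Z=0$.

If $j\ge1$, put $N=\delta^{j-1}F$ and $N'=\sigma\gamma N$, so that $M=\gamma N'$. Choose a nonzero ideal $\bar K$ of $\bar F$ minimal subject to $\bar K=[\bar K,\bar N']$. One exists, since $\bar M$ has this property. Then $\bar K\subseteq\bar M$. Let $Z$ be the sum of the ideals of $\bar F$ properly contained in $\bar K$. The ideal $N'$ acts nilpotently on $Z$. Hence $Z\ne\bar K$, and $\bar M$ centralizes $Z$.

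In both cases $Z$ is central in $\bar K$, and $I=\bar K/Z$ is a chief factor.

*The case where $I$ is abelian.* Here $\bar K$ is nilpotent, so (F3) provides a good element and we are in case (I). Then $F=\bar F$, and the nilpotent ideal $\bar K=[\bar K,{}_\infty N]$ moves $v$. Lemma 3.3 gives a $j$-witness.

*The case where $I$ is nonabelian.* Use the notation $S,C_S,C,\mathfrak m$ of Section 2.2. The ideal $\bar K$ is perfect. Let $K$ be the last term of the derived series of its preimage in $M$. Then $K$ is a perfect ideal of $F$ mapping onto $\bar K$. We have $Kv\ne0$, because $v$ generates $V$.

Let $R\le K$ be the preimage of $\mathfrak mI$. Then $\bar R$ is a nilpotent ideal of $\bar K$, so its elements are ad-nilpotent on $\bar F$. In case (I), $R=\bar R$. In case (II), the elements of $R$ are nilpotent on $V'$, and hence on $V$. In both cases $R$ is nilpotent.

Take $h\in K$ as in Lemma 3.4. Then $h$ moves $v$, which settles $j=0$. From now on $j\ge1$.

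Put $X=I_0(h)$ and $E=K_0(h)$. Then $X$ is a $C$-direct summand of $I$, and $X/\mathfrak mX=S_0(h)$ is nilpotent. So $X$ is nilpotent, and so is its central extension $\bar E$. Let $E'$ be the kernel of $E\to\bar E$. Choose $F^\flat\le F_0(h)$ minimal with $F^\flat+E'=F_0(h)$, and put
$$H=F^\flat\cap E,\qquad N^\flat=\delta^{j-1}F^\flat,\qquad H'=[H,{}_\infty N^\flat].$$
The ideal $H$ of $F^\flat$ maps onto $X$, and it is nilpotent by (F2). Also $F^\flat+K=F$, so $N^\flat+K=N+K$.

The ideal $N$ does not act nilpotently on $C$. Otherwise $\gamma N$ would act $C$-linearly on the free module $I$, whose rank is at most $d$. Then $N'=\sigma\gamma N$ would kill $I$, contradicting $I=[I,N']$. Since $K$ acts trivially on $C$, it follows that $N^\flat$ does not act nilpotently on $C$ either.

Let $X'=[X,{}_\infty N^\flat]$ be the image of $H'$, and consider $Q=X/CX'$. Its annihilator in $C$ is invariant under $F^\flat$, hence under $F$. If $Q\ne0$, this annihilator is zero, and $C$ embeds $N^\flat$-equivariantly in $\operatorname{End}(Q)$. But $N^\flat$ acts nilpotently on $Q$, so it would act nilpotently on $C$. Hence $X=CX'$.

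The action of $F$ on $I$ is $C_S$-linear, so $X'$ is a $C_S$-subspace. Therefore $X=X'+\mathfrak mX$. The image of $h$ lies in $X$, so $H'$ contains an element of $K_0(h)\cap(h+R)$. By the choice of $h$, this element moves $v$. Thus $H'$ moves $v$, and Lemma 3.3 applied to $F^\flat$ gives a $j$-witness. ∎

## 4. Locally finite varieties

Let $\mathcal V$ be a locally finite variety over $\mathbb F_p$. Its free algebra of rank two is finite, so $\mathcal V$ satisfies an identity
$$(\operatorname{ad}x)^a=(\operatorname{ad}x)^b,\qquad 1\le a<b.\tag{1}$$
In particular the locally nilpotent members of $\mathcal V$ are Engel. Conversely, its Engel members are locally nilpotent by Engel's theorem. Inclusion–exclusion in (1) yields the multilinear identity
$$\sum_{\tau\in S_b}\operatorname{ad}x_{\tau(1)}\cdots\operatorname{ad}x_{\tau(b)}=0.\tag{2}$$

### 4.1. Finite simple algebras

By the Block–Wilson–Strade–Premet classification [14], a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic $p\ge5$ is classical, of filtered Cartan type, or Melikian. We need three standard properties of these algebras.

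- A classical algebra of type $A$, $B$, $C$ or $D$ and rank $r$ contains the strictly upper triangular $r\times r$ matrices. The exceptional ones have bounded dimension.
- An algebra of Cartan type in $m$ variables has a subalgebra of codimension $m$. This subalgebra has a quotient containing $\mathfrak{sl}_m$ or $\mathfrak{sp}_{2\lfloor m/2\rfloor}$.
- A Melikian algebra has a subalgebra of codimension $5$.

**Lemma 4.1.** *If $p\ge5$, the finite simple algebras in $\mathcal V$ have bounded dimension.*

The first paragraph of the proof also appears, for arbitrary multilinear identities, in [8, Proposition 4.2].

*Proof.* Let $S\in\mathcal V$ be finite and simple, with centroid $C_S$. The simple algebra $\tilde S=S\otimes_{C_S}\overline{\mathbb F}_p$ satisfies (2). The strictly upper triangular matrices of size $b+2$ do not: put $x_i=e_{i,i+1}$ and apply (2) to $e_{b+1,b+2}$, so that exactly one term survives. This bounds the ranks $r$ and the numbers of variables $m$ above. Hence $\tilde S$ has a proper subalgebra $M$, possibly zero, whose codimension $c$ is bounded in terms of $b$.

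Choose $x_1,\dots,x_c\in S$ spanning $\tilde S/M$. Suppose that
$$(\operatorname{ad}x_1)^{e_1}\cdots(\operatorname{ad}x_c)^{e_c}y\in M$$
whenever all $e_i<b$. By (1) this then holds for all exponents. By the Poincaré–Birkhoff–Witt theorem, the ideal generated by $y$ lies in $M$, so $y=0$. Thus $\dim\tilde S\le c\,b^c$.

Finally, some $x\in S$ has an eigenvalue $\alpha\ne0$ on $\tilde S$. For every $\lambda\in C_S$, the scalar $\lambda\alpha$ is a root of $T^b-T^a$. Hence $|C_S|\le b$. ∎

From now on $d$ bounds the dimensions of the finite simple algebras in $\mathcal V$, and $\sigma$ is defined with this $d$.

### 4.2. Bounded length

**Proposition 4.2.** *There is $g$ such that $\delta^{g+1}L=0$ for every $L\in\mathcal V$.*

*Proof.* Choose a field $k$ with $|k|=p^e>(p+1)d$. Let $g$ be the dimension of the free algebra of $\mathcal V$ of rank $3e$. It suffices to treat finite $F\in\mathcal V$.

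A composition series of $F$ gives a series of $F\otimes k$, each term an ideal in the preceding one, whose factors have dimension at most $d$. So $F\otimes k$ is $d$-bounded.

Three elements of $F\otimes k$ lie in $F'\otimes k$ for some subalgebra $F'$ with $3e$ generators. They therefore generate a subalgebra of dimension at most $g$. By Theorem 3.1, $\delta^g(F\otimes k)$ moves no vector of the adjoint module. Hence it is nilpotent, and $\delta^{g+1}F=0$. ∎

**Lemma 4.3.** *If $L\in\mathcal V$ is not Engel and $\sigma L=0$, then $L$ has a nonzero finite quotient.*

*Proof.* Let $A$ be the associative algebra generated by $\operatorname{ad}L$. The Amitsur–Levitzki identity of $\operatorname{End}(\mathfrak{gl}_d)$ can be expressed by multilinear Lie identities of $\mathfrak{gl}_d$, so $A$ satisfies it.

By (1), some power of some $\operatorname{ad}x$ is a nonzero idempotent. So $A$ has a primitive quotient $\bar A$. By Kaplansky's theorem, $\bar A$ is a finite-dimensional central simple algebra over its centre.

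Choose a basis $b_1,\dots,b_t$ of $\bar A$ consisting of monomials in the images of a finite set $Y\subseteq L$. For $x\in L$, the subring of $A$ generated by $\operatorname{ad}(Y\cup\{x\})$ has bounded size, because the free algebra of $\mathcal V$ of rank $|Y|+2$ is finite. So all the elements $\bar xb_i$ satisfy one nonzero polynomial over $\mathbb F_p$, and their reduced traces take finitely many values.

The reduced trace form is nondegenerate, so the image of $L$ in $\bar A$ is finite. It is nonzero because it generates $\bar A$. ∎

**Corollary 4.4.** *Let $0\ne L\in\mathcal V$. Suppose that $\gamma L=L$ and that $\sigma L$ is $0$ or $L$. Then $L$ has a finite simple quotient.*

*Proof.* Proposition 4.2 excludes $\sigma L=L$. Lemma 4.3 gives a nonzero finite quotient, which is perfect since $L$ is. ∎

*Proof of Theorem B.* Proposition 4.2 gives (2), with $\ell=3(g+1)$.

For (1), let $L\in\mathcal V$ be simple and let $0\neq x\in L$. The ideal generated by $[x,L]$ is $L$. So $x\in[x,F]+[x,F,F]+\cdots$ for some finite subalgebra $F\ni x$, and this $F$ is not nilpotent. Thus $\gamma L=L$. By Corollary 4.4, $L$ is finite, so $\dim L\le d$. ∎

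**Fact 4.5** (Zelmanov [18]). *A finitely generated Lie algebra is nilpotent if it satisfies a polynomial identity and all commutators in its generators are ad-nilpotent.*

*Proof of Corollary C.* There are finitely many polynomials over $\mathbb F_p$ of degree at most $n$. So the algebras in question satisfy a common identity (1). By Theorem B it suffices to show that (1) defines a locally finite variety.

Filter a finitely generated member of this variety by degree in its generators. The associated graded algebra satisfies (2), and its homogeneous elements are ad-nilpotent because $a<b$. By Fact 4.5 it is nilpotent, hence finite. So the original algebra is finite.

The last assertion follows from the first paragraph of Section 5. ∎

## 5. Countably categorical Lie algebras

Let $L$ be $\omega$-categorical over $\mathbb F_p$, with $p\geq5$. A finite tuple generates a finite subalgebra, and there are finitely many orbits on tuples of each length. So $L$ generates a locally finite variety, and Section 4 applies. Moreover, $L$ has only finitely many $\operatorname{Aut}(L)$-invariant subsets. We call these subsets *invariant*.

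### 5.1. Proof of Theorem A(1)

Let $L$ be characteristically simple and not Engel. Then $\gamma L=L$, and by Corollary 4.4 there is a finite simple quotient $S$. The kernels of all epimorphisms $L\to S$ intersect in a proper invariant ideal. So $L$ embeds in a power of $S$.

Every nonzero homomorphism $L\to S$ is onto. Otherwise its image, being perfect, would have a simple quotient $S'$ of smaller dimension. By the same argument $L$ would embed in a power of $S'$. Then $S$ would be a section of a finite power of $S'$, hence of $S'$, which is impossible.

The set $\operatorname{Hom}(L,S)$ is closed in $S^L$. So the space of epimorphisms, $\operatorname{Hom}(L,S)\setminus\{0\}$, is locally compact, second countable and zero-dimensional. The finite group $\operatorname{Aut}(S)$ acts freely on it. Choose a clopen subset $Y$ meeting every orbit exactly once. Evaluation embeds $L$ in $C_c(Y,S)$.

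If $|Y|=1$ then $L\cong S$, so assume $|Y|>1$. Let $\mathcal B$ be the ring of compact open sets $E\subseteq Y$ with $1_EL\subseteq L$.

**Claim.** *If $y\ne z$ in $Y$, then some $E\in\mathcal B$ contains $y$ but not $z$.*

*Proof of the Claim.* The maps $y$ and $z$ have different kernels, so $(y,z):L\to S\times S$ is onto. Take a basis $s=(s_1,\dots,s_n)$ of $S$, and choose $l_i\in L$ with $y(l_i)=s_i$ and $z(l_i)=0$.

Each tuple $t\in S^n$ makes $S$ a module $S_t$ over $\mathbb F_p\langle X_1,\dots,X_n\rangle$, with $X_i$ acting as $\operatorname{ad}t_i$. The module $S_s$ is irreducible. By dimension, each $S_t$ is either isomorphic to $S_s$ or has no composition factor isomorphic to $S_s$.

By the Chinese remainder theorem, some polynomial $f$ acts as $1$ on $S_s$ and as $0$ on every other composition factor of the modules $S_t$. Taking $t=0$ shows that $f$ has no constant term. The power $f^n$ acts on each $S_t$ as $0$ or $1$. So $f^n(\operatorname{ad}l_1,\dots,\operatorname{ad}l_n)$ is multiplication by $1_E$, for a set $E$ as required. ∎

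By the Claim and compactness, $\mathcal B$ contains every compact open set. Since $L$ maps onto $S$ at every point, it follows that $L=C_c(Y,S)$.

Minimal ideals of $L$ correspond to isolated points of $Y$, and their sum is invariant. So $Y$ is discrete or has no isolated point. If $Y$ is discrete, the size of the support of an element is constant on orbits, so $Y$ is finite. Otherwise $Y$ is the Cantor set or the Cantor set minus a point. ∎

### 5.2. Proof of Theorem A(2)

If $L_i\ne0$, let $L_{i+1}$ be maximal among the invariant proper ideals of $L_i$. The process stops because there are finitely many invariant subsets. Each factor is characteristically simple. It is $\omega$-categorical because $\operatorname{Aut}(L)$ has finitely many orbits on each of its finite powers. Now apply (1). ∎

**Remark 5.1.** One cannot require the $L_i$ to be ideals of $L$. The finite algebra $(\mathfrak{sl}_2(\mathbb F_p)\otimes O_1)\rtimes\langle\partial/\partial x_1\rangle$ has a minimal ideal that is neither Engel nor a Boolean power of a simple algebra.

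### 5.3. Proof of Theorem A(3)

Factor out nonzero invariant Engel ideals for as long as possible. This takes finitely many steps. So we may assume that $L\neq0$ has no nonzero invariant Engel ideal.

Let $I$ be a minimal nonzero invariant ideal. Then $\gamma I=I$, and $\sigma I$ is $0$ or $I$. By Corollary 4.4, the set $\mathcal P$ of ideals $P$ of $I$ with $I/P$ finite and simple is nonempty.

Put $R=\bigcap\mathcal P$. Let $R_n$ be the set of $x\in R$ such that $[x,l_1,\dots,l_r]\in R$ for all $r<n$ and all $l_i\in L$. These invariant subspaces decrease, so they stabilize. The stable term is an ideal of $L$ properly contained in $I$. Hence $R_n=0$ for some $n$. The Leibniz rule gives $[R_i,R_j]\subseteq R_{i+j}$, so $R$ is nilpotent.

The quotient $I/R$ embeds in a product of algebras of dimension at most $d$. So the finite solvable subalgebras of $I$ have bounded derived length. By (F2), the same holds for the solvable quotients of finite subalgebras of $I$.

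Now $S\otimes O_m$ contains a nilpotent subalgebra of derived length greater than $\log_2m$ when $m\geq1$, namely $S$ tensored with the maximal ideal of $O_m$. By Fact 2.1, there is therefore a bound $D$ with the following property: for every finite $F\le L$, the nonabelian chief factors of $F$ inside $F\cap I$ have dimension at most $D$. There are finitely many choices of $I$, so one $D$ serves for all of them.

Let $0\ne x\in L$. No minimal invariant ideal is abelian, so the centralizer of their sum is zero. Hence $[x,y]\ne0$ for some such ideal $I$ and some $y\in I$. Since $R_n=0$, there are $P\in\mathcal P$ and $l_1,\dots,l_r\in L$ with
$$z=[x,y,l_1,\dots,l_r]\notin P.$$

Let $F$ be any finite subalgebra that contains $x,y,l_1,\dots,l_r$ and satisfies $(F\cap I)+P=I$. Choose an ideal $A\subseteq F\cap I$ of $F$ minimal subject to $A\not\subseteq P$. Let $B\subseteq P$ be the sum of the ideals of $F$ properly contained in $A$. Then $A/B$ is a chief factor mapping onto $I/P$. It is therefore nonabelian, of dimension at most $D$, and $z$ acts nontrivially on it. As $z$ lies in the ideal of $F$ generated by $x$, the element $x$ acts nontrivially too.

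Thus every sufficiently large finite $F\le L$ has a homomorphism to $\mathfrak{gl}_D(\mathbb F_p)$ that does not kill $x$. By compactness, so does $L$. Hence $L$ embeds in a Cartesian power of $\mathfrak{gl}_D(\mathbb F_p)$. ∎

A positive answer to the following question would extend all our results to every characteristic.

**Question 5.2.** For $p=2,3$, does a locally finite variety of Lie algebras over $\mathbb F_p$ contain only finitely many finite simple algebras?
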